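\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\ensuremath{\mathrm{OPT}_{\mathrm{on}}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}

\newtcolorbox{graybox}{enhanced,frame hidden,arc=0pt,colback=black!10}
\newtcolorbox{algbox}{enhanced,arc=0pt,boxrule=1pt,colback=white,colframe=black}

\title{Online Stochastic Matching on Minor-Free Graphs:\\
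Approximation Schemes Against the Online Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

We ask when a polynomial time algorithm for max-weight online stochastic matching can come arbitrarily close to the best online algorithm. On unrestricted graphs this is PSPACE-hard, by a result of Papadimitriou, Pollner, Saberi, and Wajc [EC'21], and research has therefore aimed at constant ratios. The best published ones are $0.678$ under vertex arrivals and $1/2$ under edge arrivals.

We show that no constant has to be lost if the graph excludes a fixed minor. For both arrival models we give a $(1-\eps)$-approximation that runs in time $f(\eps)\,n^{O(1)}$, with no assumption on the degrees, weights, probabilities, or arrival order. To our knowledge, no approximation scheme was known even for trees. The scheme extends to online combinatorial allocation with arbitrary valuations, including complements. It rests on a recursive mean-field approximation of the optimal policy.

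We also show that both problems are APX-hard on bipartite graphs of maximum degree three. This gives a dichotomy. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, a graph class closed under topological minors admits an approximation scheme exactly when it excludes a minor.

\clearpage
\setcounter{page}{1}

\section{Introduction}

When the input of an online problem is drawn from known distributions, there is a best online algorithm, and its expected value $\opt$ is a natural benchmark. Any loss against this benchmark is due to limited computation. One may therefore hope for an approximation scheme. No such hope exists against the offline optimum, where a factor of two is already lost on a path with two edges~\cite{KS78}.

For matching, Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW21} proved that approximating $\opt$ within some constant is PSPACE-hard. The work that followed has raised the achievable constant. It leaves open which instances actually force a loss. In this paper we answer that question for all graph classes closed under topological minors, in both of the arrival models studied by Braverman, Derakhshan, and Molina Lovett~\cite{BDM22}.

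\paragraph{The vertex arrival model.}
One side of a known weighted bipartite graph is present from the start. The vertices of the other side are considered in a known order, and each appears independently with a known probability. A vertex that appears must be matched at once or not at all. The first ratio above $1/2$ was $0.51$~\cite{PPSW21}. It was raised to $0.526$~\cite{SW21}, to $1-1/e$~\cite{BDM22}, to $0.652$~\cite{NSW25}, and to $0.678$~\cite{BDPSW25}. Below, an \emph{efficient approximation scheme} is a randomized online algorithm that collects expected weight at least $(1-\eps)\opt$ in time $f(\eps)\,n^{O(1)}$, where $n$ is the input length and the exponent does not depend on $\eps$.

\begin{graybox}
\textbf{Result 1.} (See Theorem~\ref{thm:vertex}.) For every fixed graph $H$, online stochastic matching under vertex arrivals has an efficient approximation scheme on $H$-minor-free graphs.
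\end{graybox}

This covers trees, planar graphs, and graphs of bounded treewidth or genus. It also covers online vertices that draw their weights from general distributions, if the graph is formed with one vertex for each possible outcome.

\paragraph{The edge arrival model.}
Here the edges appear one at a time, independently and in a known order. The online benchmark for this model was introduced in~\cite{BDM22}, which gives a $1/2$-approximation for bipartite graphs. Our scheme does not need the graph to be bipartite. It also handles buyers with arbitrary random valuations over bundles of items. In that case the relevant graph joins two items whenever some realized valuation involves both.

\begin{graybox}
\textbf{Result 2.} (See Theorem~\ref{thm:edge}.) For every fixed graph $H$, online stochastic matching under edge arrivals has an efficient approximation scheme on $H$-minor-free graphs. So does online combinatorial allocation with arbitrary valuations.
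\end{graybox}

Both results hold for all efficiently fractionally treewidth-fragile classes, a standard general setting for offline approximation schemes~\cite{Dv16,DL21}. In particular, they apply to ride hailing in the plane when the drivers' service disks have bounded overlap (Corollary~\ref{cor:disks}).

\paragraph{Tightness.}
The following hardness result shows that excluding a minor is the right condition.

\begin{graybox}
\textbf{Result 3.} (See Theorem~\ref{thm:hard} and Corollary~\ref{cor:dichotomy}.) Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. In either arrival model, a class closed under topological minors has an approximation scheme if and only if it excludes a minor. Even on planar graphs, the running time cannot be polynomial in both $n$ and $1/\eps$.
\end{graybox}

We do not improve the ratio on unrestricted graphs. Also, the function $f$ in our schemes grows extremely fast, so they are not practical as they stand.

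\subsection{Our Techniques}

Offline schemes for minor-free graphs follow Baker~\cite{Baker94}: delete a small random set of vertices so that the rest has bounded treewidth, and then use dynamic programming. The deletion works online as well, and it can even leave a graph of bounded treedepth~\cite{DS20}. If degrees are bounded, the components then have constant size and we are done. Otherwise the dynamic program is not available. The arrival order interleaves the subtrees below a separator, and the right decision in one subtree depends on the current state of all the others. So the difficulty lies in graphs of bounded depth and unbounded degree. We handle them in three steps.

\paragraph{Bounding the expected degree.}
We first delete edges until each vertex has a bounded expected number of realized edges. An edge is deleted when many edges of the same weight come later. A small random reserve of vertices lets one of those later edges replace it. After this step, an additive approximation suffices. The step is an online relative of the matching sparsifiers in~\cite{Sol18,BDH20}.

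\paragraph{A mean-field approximation.}
Next we split the graph into a \emph{core} of constant size and many \emph{satellites}, each of which matters very little by itself. We cut time into a constant number of epochs, so the histories of the core form a scenario tree of constant size. For each node of this tree we record the reward earned there and the chance of each change to the core. This gives a vector $Z$ of constant dimension, and the value of a policy is essentially a fixed polynomial $\Psi(Z)$.

The polynomial need not be concave, and the optimal policy may correlate the satellites in arbitrary ways. Our key lemma (Lemma~\ref{lem:hull}) shows that such correlation is useless. Under any policy, the random vector $Z$ is close to a convex set whose points can all be produced by satellites that act on their own. To find this set it is enough to maximize a constant number of \emph{linear} functions of $Z$, and a linear function can be maximized one satellite at a time.

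\paragraph{Recursion through branching time.}
A satellite may itself be huge. Its problem has smaller depth, but its time axis is the scenario tree. We therefore allow time to be a tree from the start. The satellite's problem is then of the same kind as the original one, and we can recurse.

Several ingredients have precedents. Epochs in which the state rarely changes appear in the block-adaptive policies of~\cite{BGK11,FLX18}. Decoupling small components by linear prices goes back to Whittle~\cite{Whi88}, and mean-field limits of decision processes with identical components are studied in~\cite{GGL12}. Testing closeness to a convex set one direction at a time follows Blackwell~\cite{Bla56}. The choice of the core uses the gap argument of the strong regularity lemma~\cite{AFKS00}.

\subsection{Further Related Work}

Approximation schemes against the online benchmark are known for laminar matroids of constant depth~\cite{ANSS19} or with a left-to-right arrival order~\cite{DP24}. They are also known for a class of dynamic programs with a constant number of states~\cite{FLX18}, and for a single item under random order~\cite{DGRTT23} or correlated values~\cite{AAIKS26}. The closest to our work is Anari et al.~\cite{ANSS19}, who solve small parts of an instance exactly and handle large capacities by concentration. In our setting the shared vertices have capacity one, so their state does not concentrate, and the parts are not small.

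On the negative side, constant-factor hardness is known for unweighted graphs~\cite{BDPSW25}, graphic matroids~\cite{DP24}, and i.i.d.\ arrivals~\cite{TY26}. Sun, Tang, and Wang~\cite{STW26} beat $1/2$ for buyers with submodular valuations. Offline, Abraham et al.~\cite{ABDR12} give an approximation scheme for combinatorial auctions whose complements form a minor-free graph.

\paragraph{Paper organization.}
Section~\ref{sec:pre} defines a common model for all our problems. Section~\ref{sec:depth} contains the main work, a scheme for instances of bounded depth. Sections~\ref{sec:vertex} and~\ref{sec:edge} apply it to vertex and edge arrivals. Section~\ref{sec:tight} proves the hardness results, and Section~\ref{sec:deferred} contains two deferred proofs.

\section{Preliminaries}\label{sec:pre}

\paragraph{Allocation instances.}
An instance has a set $U$ of \emph{items} and a sequence of \emph{steps}. Each step has its own finite set of \emph{types}, and the probabilities $p_\theta$ of these types sum to at most one. At each step at most one type arrives, namely $\theta$ with probability $p_\theta$, independently of the other steps. Each type has an explicit list of \emph{options}. An option $o$ consists of a nonempty bundle $S_o\subseteq U$ and a weight $w_o>0$. We write $p_o$ for the probability of its type. When a type arrives, the algorithm may take one of its options whose items are all free. It then earns $w_o$, and those items are no longer free. All data are rational and known in advance. We use the words \emph{policy} and \emph{online algorithm} interchangeably, and $\opt$ is the largest expected weight that a policy can earn.

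The \emph{scope} $U_\theta$ of a type is the union of its bundles. The \emph{item graph} joins two items if they lie in a common scope.

Under vertex arrivals, the items are the offline vertices. Each online vertex is a step with one type, and its options are its single neighbors. Under edge arrivals, the items are all the vertices. Each edge is a step with one type and one option, whose bundle consists of its two endpoints.

\begin{observation}\label{obs:delete}
Suppose each option is deleted with probability at most $\eps$, independently of the arrivals. Then the expected optimum of the remaining instance is at least $(1-\eps)\opt$. Deleting a fixed set $O$ of options lowers $\opt$ by at most $\sum_{o\in O}p_ow_o$.
\end{observation}

Both claims follow by simulating the optimal policy and skipping the deleted options.

\paragraph{Depth.}
In a rooted forest, roots have \emph{level} one, and the \emph{depth} is the largest level. A \emph{chain} is a subset of a path from a root to a leaf. An \emph{elimination forest} of a graph is a rooted forest on its vertices in which every edge joins an ancestor to a descendant. Every clique is then a chain. An \emph{instance of depth $D$} comes with an elimination forest of its item graph of depth at most $D$. Its scopes are chains, so they have at most $D$ items.

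\paragraph{Fragile classes.}
We call a graph class \emph{fragile} if there are a computable function $g$ and a randomized algorithm with the following property. Given $G$ in the class and an integer $a\ge1$, the algorithm outputs in time $g(a)n^{O(1)}$ a set $X$ that contains each vertex with probability at most $1/a$, together with a tree decomposition of $G-X$ of width at most $g(a)$. This is efficient fractional treewidth-fragility~\cite{Dv16,DL21}.

For fixed $H$, the vertices of an $H$-minor-free graph can be partitioned in polynomial time into $a$ sets so that deleting any one of them leaves treewidth $O_H(a)$~\cite{DeVos04,DHK05}. The decomposition can then be found by~\cite{Bod96}. Hence $H$-minor-free graphs are fragile. The next lemma is due to Dvo\v{r}\'ak and Sereni~\cite{DS20}. We need its algorithmic form, so we include a proof in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:fragile}
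For every fragile class and every $\eps>0$ there is a $D$ with the following property. Given $G$ in the class, one can sample in time $f(\eps)n^{O(1)}$ a set $X$ that contains each vertex with probability at most $\eps$, together with an elimination forest of $G-X$ of depth at most $D$.
\end{lemma}

Throughout, $\eps\in(0,1/2)$ is rational, and $f$ denotes a computable function that may change from one statement to the next.

\section{Instances of Bounded Depth}\label{sec:depth}

This section proves the theorem from which both schemes follow.

\begin{theorem}\label{thm:depth}
For instances of depth $D$ there is a randomized online algorithm that earns at least $(1-\eps)\opt$ in expectation and runs in time $f(D,\eps)\,n^{O(1)}$.
\end{theorem}

The \emph{load} of an item $u$ is $\sum_{\theta:u\in U_\theta}p_\theta$. The \emph{mass} of a type $\theta$ is $p_\theta\max_o|w_o|$, where $o$ ranges over its options. We write $W$ for the total mass of an instance, and $W_u$ for the total mass of the types whose scope contains $u$.

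\subsection{The Sparsification Procedure}

\begin{lemma}\label{lem:sparse}
For all $D$ and $\eps$ there is a $\Lambda$ with the following property. By deleting options and lowering weights, an instance $\mc I$ of depth $D$ can be turned in time $f(D,\eps)n^{O(1)}$ into an instance $\mc I'$ in which all loads are at most $\Lambda$ and
\[
\opt(\mc I')\ge(1-\eps)^{D+4}\,\opt(\mc I),\qquad W(\mc I')\le 4D\Lambda\cdot\opt(\mc I').
\]
\end{lemma}

\begin{proof}
Keep only the heaviest option of each type for each bundle, so that a type has at most $2^D$ options. Round all weights down to powers of $1+\eps$. This preserves a $1-\eps$ fraction of the optimum. We then delete options in two rounds.

\emph{First round.} Let $q=\eps^{D+1}/(2D)^D$ and $K_{D+1}=0$. For $j=D,\dots,1$ let
\[
\kappa_j=2^D(K_{j+1}+1),\qquad K_j=\frac{2(D+1)\kappa_j}{q\eps}.
\]
Note that $K_j$ decreases with $j$. A \emph{bucket} is a pair $(R,w)$ of a nonempty chain and a weight. Its capacity is $K_j$, where $j$ is the level of the deepest item of $R$. An option $o$ belongs to one bucket $(R,w_o)$ for each $u\in S_o$, where $R$ consists of $u$ and its ancestors in $S_o$.

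Scan the options from the last step to the first. Call a bucket \emph{full} once the options kept in it have total probability at least its capacity. Keep an option if none of its buckets is full. Otherwise delete it, and assign it to one of its full buckets. An item $v$ of level $i$ is the deepest item of at most $2^D$ chains. So for every weight $w$,
\begin{equation}\label{eq:classload}
\sum_{o\text{ kept}:\ v\in S_o,\ w_o=w}p_o\ \le\ 2^D(K_i+1).
\end{equation}

We show that little is lost. Mark items and types independently at random. Each item is \emph{ordinary} with probability $1-\eps$, and otherwise receives a uniform label from $\{1,\dots,D\}$. Each type is ordinary with probability $1-\eps$, and otherwise \emph{designates} one of its options uniformly.

Simulate a deterministic optimal policy $\pi$ of the rounded instance. Suppose $\pi$ takes an option $o$ at step $t$. We do nothing unless the type of $o$ and all items of $S_o$ are ordinary, which has probability at least $(1-\eps)^{D+1}$. If they are and $o$ was kept, we take $o$. If $o$ was deleted, let $(R,w_o)$ be its assigned bucket, let $u$ be the deepest item of $R$, and let $j$ be the level of $u$. We hold $R$ and wait for the first later kept option $o'$ of this bucket that is \emph{usable}. This means that its type arrives and designates $o'$, and that every item of $S_{o'}\sm R$ has label $j$. We take $o'$, which has the same weight as $o$.

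This policy is feasible. The bundles of $\pi$ are disjoint, so no ordinary item is used twice. The items of $S_{o'}\sm R$ are descendants of $u$. Hence an item with label $j$ is only used on behalf of the one bundle of $\pi$ that contains its ancestor of level $j$. Finally, two waiting bundles never want the same $o'$, since both would contain the highest item of $S_{o'}$.

It remains to bound the chance that the wait fails. Condition on the arrivals up to step $t$, and on the type and items of $o$ being ordinary. Consider the kept options $o'$ of the bucket that come after step $t$ and for which $S_{o'}\sm R$ is disjoint from $S_o$. Options at step $t$ have total probability at most $2^D\le\kappa_j$. So by~\eqref{eq:classload}, the options under consideration have total probability at least $K_j-(D+1)\kappa_j$. Each is usable with probability at least $q\,p_{o'}$. Thus the number $Y$ of usable ones has $\E Y\ge(D+1)\kappa_j/\eps$.

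Two options at the same step are never both usable. For options $o',o''$ at different steps, the two events are independent unless the bundles share an item outside $R$. In that case both hold with probability at most $p_{o''}\Pr[o'\text{ is usable}]$. By~\eqref{eq:classload} we get $\Var Y\le(1+D\kappa_j)\E Y$, and Chebyshev's inequality gives $\Pr[Y=0]\le\eps$. So the first round preserves a $(1-\eps)^{D+2}$ fraction of the optimum.

\emph{Second round.} Let $\Lambda_1=2^D(K_1+1)$, and let $\gamma\in(0,1)$ be chosen below. For each item $u$, let $a_u$ be the largest weight such that the kept options that contain $u$ and weigh at least $a_u$ have total probability at least one. Put $a_u=0$ if there is no such weight. Delete every option that contains some $u$ and weighs less than $\gamma a_u$. This gives $\mc I'$. By~\eqref{eq:classload}, the remaining options that contain any given item have total probability at most
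\[
\Lambda=1+\Lambda_1\bigl(1+\lceil\log_{1+\eps}(1/\gamma)\rceil\bigr).
\]

Let $M$ and $M'$ be the values of $\sum_op_ow_o$ before and after this round. Consider the policy for $\mc I'$ that selects each option of the arriving type with probability $1/(2D\Lambda)$, and takes the selected option if it can. This is well defined because $\Lambda\ge2^D$. At any step, a given bundle is free with probability at least $1/2$. Hence $W(\mc I')\le M'\le4D\Lambda\cdot\opt(\mc I')$.

By the definition of $a_u$ we have $\sum_ua_u\le DM$. Summing~\eqref{eq:classload} over a geometric series of weights gives
\[
M-M'\le\sum_u\frac{2\Lambda_1\gamma a_u}{\eps}\le\tau M,\qquad\text{where }\tau=\frac{2D\Lambda_1\gamma}{\eps}.
\]
Since $\gamma\log(1/\gamma)\to0$ as $\gamma\to0$, we can choose $\gamma=\gamma(D,\eps)$ with $8D\Lambda\tau\le\eps$. Then $M-M'\le2\tau M'\le\eps\,\opt(\mc I')$. By Observation~\ref{obs:delete}, this round preserves a $1-\eps$ fraction of the optimum.
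\end{proof}

\subsection{Branching Instances}

In a \emph{branching instance} the steps are the nodes of a rooted tree. Arrivals at different steps are still independent. Each step starts with its own copy of the free set left by its parent, so the same item can be used in two different branches. A policy's decision at a step may depend only on its random bits and on the arrivals at that step and its ancestors. Its value is the expected total weight earned over \emph{all} steps. We now allow empty bundles and negative weights, and we treat rejection as an option with empty bundle and weight zero.

Let $V_t(X)$ be the optimal value of the subtree of step $t$ when it starts with free set $X$. Let $V_t^+(X)$ be the sum of $V_{t'}(X)$ over the children $t'$ of $t$. These values satisfy
\begin{equation}\label{eq:bellman}
V_t(X)=V_t^+(X)+\sum_{\theta\text{ at }t}p_\theta\max_{o\text{ of }\theta:\ S_o\subseteq X}\bigl(w_o+V_t^+(X\sm S_o)-V_t^+(X)\bigr).
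\end{equation}
Simulating a policy while skipping the options that contain $u$ shows that
\begin{equation}\label{eq:lip}
0\le V_t^+(X)\le W,\qquad 0\le V_t^+(X)-V_t^+(X\sm\{u\})\le W_u.
\end{equation}
In the same way, deleting types lowers the optimum by at most their mass.

\begin{proposition}\label{prop:additive}
Consider branching instances of depth $D$ with loads at most $\Lambda$, whose tree of steps has at most $L$ leaves. In time $f(D,L,\Lambda,\eps)\,(n\log(2/\varphi))^{O(1)}$ one can compute a policy that, with probability at least $1-\varphi$, has value at least $\opt-\eps W$. The policy runs within the same time bound.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Apply Lemma~\ref{lem:sparse}. Then apply Proposition~\ref{prop:additive} to $\mc I'$ with $L=1$, accuracy $\eps/(4D\Lambda)$, and $\varphi=\eps$. The weights of $\mc I'$ are positive, so the expected value is at least $(1-\eps)^{D+6}\opt(\mc I)$. Rescaling $\eps$ completes the proof.
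\end{proof}

\subsection{The Algorithm}\label{sec:alg}

We prove Proposition~\ref{prop:additive} by induction on $D$. A type with empty scope simply takes its best option, which settles the case $D=0$. Every other scope lies in one tree of the elimination forest. By~\eqref{eq:bellman} the optimum is a sum over these trees, so we may solve them separately. We therefore assume that the forest is a single tree, that all scopes are nonempty, that $\Lambda\ge1$, and, after scaling, that $W=1$. We will lose $11\eps$, which suffices after rescaling $\eps$.

\paragraph{The core.}
A \emph{core} is a set $C$ of items that contains the root and is closed under taking ancestors. The trees that remain after removing $C$ are its \emph{satellites}. They have depth at most $D-1$. A scope is a chain, so it meets at most one satellite $c$, and we then say that the type \emph{belongs to $c$}. The other types are \emph{core types}. Let
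\[
b_c=(\text{mass of the types of }c)+(\text{total probability of the types of $c$ whose scope meets }C).
\]

\begin{lemma}\label{lem:core}
Let $\eta(\cdot)$ be any computable function from the positive integers to the rationals in $(0,1]$. One can find an integer $k$, bounded in terms of $D,\Lambda,\eps$ and $\eta(\cdot)$, and a core $C$ with $|C|\le k$, with the following property. After deleting types of total mass at most $2\eps$, every satellite has $b_c\le\eta(k)$.
\end{lemma}

\begin{proof}
Let $P_\theta$ be the path from the root to the deepest item of $U_\theta$. Let $\sigma(u)$ be the mass of the types with $u\in P_\theta$. Then $\sum_u\sigma(u)\le D$. So for $k\ge D$, the set $C(k)=\{u:\sigma(u)\ge D/k\}$ is a core with at most $k$ items. Put $k_0=D$, and choose $k_{i+1}>k_i$ so large that
\[
\frac{D}{k_{i+1}}\le\frac{\eta(k_i)}2\qquad\text{and}\qquad\frac{2k_i\Lambda}{\eta(k_i)}\cdot\frac{D}{k_{i+1}}\le\eps.
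\]
A path $P_\theta$ meets at most $D$ of the disjoint sets $C(k_{i+1})\sm C(k_i)$. Hence for some $i<\lceil D/\eps\rceil$, the types whose path meets the $i$th set have mass at most $\eps$. Delete them, and take $k=k_i$ and $C=C(k_i)$.

A satellite whose root lies in $C(k_{i+1})$ now has no types. The types of any other satellite have mass below $D/k_{i+1}\le\eta(k)/2$. The types that meet $C$ have total probability at most $k\Lambda$. So the second term of $b_c$ exceeds $\eta(k)/2$ for at most $2k\Lambda/\eta(k)$ satellites. Delete all types of those satellites. Their mass is at most $\eps$.
\end{proof}

We specify the function $\eta(\cdot)$ below and abbreviate $\eta=\eta(k)$. From now on $\opt$, $V$ and $W_u$ refer to the instance after these deletions. Put $\Gamma=(k+D)\Lambda$ and $\delta=\eps/\Gamma$. Note that $\sum_cb_c\le1+k\Lambda\le\Gamma$, and that $W_u\le\eta$ for all $u\notin C$.

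\paragraph{Epochs.}
Define the \emph{size} of a type as
\[
s_\theta=p_\theta\Bigl(\one[U_\theta\cap C\ne\emptyset]+\sum_{u\in U_\theta\sm C}W_u\Bigr).
\]
Since $\sum_uW_u\le D$, the sizes sum to at most $\Gamma$. Cut the tree of steps after every step that has several children. This gives at most $2L$ paths. From each path, repeatedly remove the longest initial segment of total size at most $\delta$, or the first step alone if its size exceeds $\delta$. The pieces are the \emph{epochs}. Thus an epoch $e$ either is a single step or has size $s_e\le\delta$. Two consecutive epochs of a path have total size above $\delta$, so there are at most $m=\lceil2L+2\Gamma/\delta\rceil$ epochs.

\paragraph{The unfolded instance.}
We build a \emph{scenario tree}. Each node $\nu$ carries an epoch and a set $A_\nu\subseteq C$, which stands for the free core items. The root carries the first epoch and the set $C$. Suppose $\nu$ carries the epoch $e$. For each $S\subseteq A_\nu$ and each epoch $e'$ that directly follows $e$, the node $\nu$ has an \emph{$S$-child} that carries $e'$ and $A_\nu\sm S$. The tree has at most $N=m2^{km}$ nodes.

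The \emph{unfolded instance} is the branching instance in which each node $\nu$ is replaced by an independent copy of its epoch. This copy offers only the options whose \emph{core part} $S_o\cap C$ lies in $A_\nu$. Taking an option uses up only the items of $S_o\sm C$.

Before each step, a policy has a \emph{plan}. It gives the probability $x_o$ of taking each option $o$ if the type of $o$ arrives. For a policy on the unfolded instance, define the random variables
\[
Z_\nu=\sum_{o\text{ in }\nu}p_ox_ow_o,\qquad
Z_{\nu,S}=\sum_{o\text{ in }\nu:\ S_o\cap C=S}p_ox_o\quad(\emptyset\ne S\subseteq A_\nu).
\]
After padding with zeros, they form a vector $Z\in\mathbb R^d$ with $d=N2^k$. By the choice of epochs, $Z$ lies in the convex set $\mc D$ of vectors $z\in[-1,1]^d$ with $z_{\nu,S}\ge0$ and $\sum_{S\ne\emptyset}z_{\nu,S}\le1$. For $z\in\mc D$ put $z_{\nu,\emptyset}=1-\sum_{S\ne\emptyset}z_{\nu,S}$ and define
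\[
\Psi_\nu(z)=z_\nu+\sum_{S\subseteq A_\nu}z_{\nu,S}\sum_{\nu'\text{ an $S$-child of }\nu}\Psi_{\nu'}(z).
\]
Let $\Psi$ be this function at the root. Equivalently, $\Psi(z)=\sum_\nu q_\nu(z)z_\nu$, where $q_\nu(z)$ is the product of the transition probabilities $z_{\nu',S}$ on the path to $\nu$. On $\mc D$, the function $\Psi$ is $\beta$-Lipschitz in the Euclidean norm, with $\beta=N(1+m2^k)$.

\paragraph{The subproblems.}
Write $Z=Z^0+\sum_cZ^c$, where $Z^0$ comes from the core types and $Z^c$ from the types of satellite $c$. For a vector $\lambda$ in the unit ball of $\mathbb R^d$, give an option $o$ in node $\nu$ the \emph{$\lambda$-weight}
\[
\lambda_\nu w_o+\lambda_{\nu,S_o\cap C},\qquad\text{where }\lambda_{\nu,\emptyset}=0.
\]
Let $\mc I(c,\lambda)$ be the unfolded instance restricted to the types of $c$, with these weights. The value of a policy on it is $\E\ip{\lambda}{Z^c}$. This instance has depth $D-1$, at most $N$ leaves, loads at most $N\Lambda$, and mass at most $Nb_c$. So the induction hypothesis applies to it.

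We now fix the remaining parameters. Choose $\xi\in(0,1/2)$ with
\begin{equation}\label{eq:xi}
\beta(N\Gamma+3d)\,\xi\le\eps.
\end{equation}
Let $\mc N$ be a finite set of rational points in the unit ball such that every unit vector is within distance $\xi$ of one of them. Finally, choose $\eta$ so small that
\begin{equation}\label{eq:eta}
(\beta|\mc N|+3d)\rho+mD\eta\le\eps,\qquad\text{where }\rho=5N\sqrt{\eta\Gamma}.
\end{equation}
The quantities $\Gamma,m,N,d,\beta,\xi$ and $\mc N$ depend only on $k,D,L,\Lambda$ and $\eps$. So~\eqref{eq:eta} defines the function $\eta(k)$ for Lemma~\ref{lem:core} without circularity.

\paragraph{The candidate policies.}
For $\lambda\in\mc N$, let $\pi_{c,\lambda}$ be a policy for $\mc I(c,\lambda)$, computed recursively with accuracy $\xi$. A distribution $\mu$ on $\mc N$ defines a policy $\pi_\mu$ on the unfolded instance. Each satellite $c$ independently draws one $\lambda\sim\mu$ at the start, together with all the random bits it will need, and then runs $\pi_{c,\lambda}$ on its own types. Each arriving core type draws a fresh $\lambda\sim\mu$ and takes an option of largest $\lambda$-weight. The plans for core types are thus fixed distributions, and $Z^0$ is deterministic.

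The \emph{folding} of $\pi_\mu$ is the following policy for the original instance. It starts at the root of the scenario tree. At a node $\nu$, it passes the real arrivals of the current epoch to $\pi_\mu$ as the arrivals of the copy in $\nu$, and takes the options that $\pi_\mu$ chooses. There is one exception. Once an option with a nonempty core part has been taken in the epoch, any further such options in that epoch are skipped, although $\pi_\mu$ continues as if they had been taken. Let $S_\nu$ be the core part that was used in the epoch, or $\emptyset$ if there was none. The policy continues at the $S_\nu$-children of $\nu$. It is feasible, because $A_\nu$ is exactly the set of free core items on entering $\nu$.

\begin{algbox}
\textbf{Algorithm 1.} The recursive scheme, for a single tree with $W=1$.
\begin{enumerate}
\item Find the core and delete types as in Lemma~\ref{lem:core}.
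\item Form the epochs, the scenario tree, and the unfolded instance.
\item For each satellite $c$ and each $\lambda\in\mc N$, compute $\pi_{c,\lambda}$ recursively.
\item For each distribution $\mu$ on $\mc N$ whose probabilities are multiples of $1/\lceil|\mc N|/\xi\rceil$, estimate the value of the folding of $\pi_\mu$ to within $\eps/2$ by simulation.
\item Return the folding with the largest estimate.
\end{enumerate}
\end{algbox}

\subsection{The Analysis}

Assume for now that all recursive calls and estimates succeed. Let $z^\lambda\in\mc D$ be the expectation of $Z$ under $\pi_\mu$ when $\mu$ is concentrated on $\lambda$. For general $\mu$ the expectation is $z^\mu=\sum_\lambda\mu_\lambda z^\lambda$. Let $\mc K$ be the convex hull of the points $z^\lambda$. We will show that $\opt$ is not much larger than the maximum of $\Psi$ on $\mc K$, and that the folding of $\pi_\mu$ earns almost $\Psi(z^\mu)$.

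List the steps of the unfolded instance so that parents come before children. Let $\mc H_t$ be the information available after the first $t$ steps, where $\mc H_0$ contains any random bits drawn at the start. Arrivals in different satellites are not independent, since they exclude each other within a step. The next lemma deals with this. Its proof is in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:var}
For each satellite $c$, let $(M^c_t)$ be a supermartingale with $|M^c_t|\le Nb_c$. Suppose that, given $\mc H_{t-1}$, the variable $M^c_t$ takes one fixed value whenever no type of $c$ arrives at step $t$. Let $Q=\sum_c(M^c_{\mathrm{end}}-M^c_0)$. Then $\E\max(Q,0)\le4N\sqrt{\eta\Gamma}$. If all the processes are martingales, the same bound holds for $\E|Q|$.
\end{lemma}

We first transfer the optimal policy to the unfolded instance.

\begin{lemma}\label{lem:unfold}
Some deterministic policy on the unfolded instance satisfies
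\[
\opt\le\E\Psi(Z)+4\eps+mD\eta.
\]
\end{lemma}

\begin{proof}
Suppose a node $\nu$ with epoch $e$ is entered with the set $X$ of free satellite items. During $\nu$, act as the optimal policy from~\eqref{eq:bellman} would act during $e$ if it started from $A_\nu\cup X$. This defines a deterministic policy on the unfolded instance.

Fix $\nu$ and condition on the history before it. Let $X'$ be the set of free satellite items at the end of $\nu$, and let $S'$ be the union of the core parts taken in $\nu$. Write $V_e$ for $V_t$ at the first step of $e$, and $V_e^+$ for $V^+_t$ at its last step. Put $F_S(Y)=V_e^+((A_\nu\sm S)\cup Y)$. By optimality,
\begin{equation}\label{eq:epoch}
V_e(A_\nu\cup X)=\E\bigl[Z_\nu+F_{S'}(X')\bigr].
\end{equation}
We claim that the change to the core can be decoupled from the change to the satellites:
\begin{equation}\label{eq:decouple}
\E F_{S'}(X')\le\E\sum_{S\subseteq A_\nu}Z_{\nu,S}F_S(X')+4\delta s_e+D\eta.
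\end{equation}
Let $\Delta$ be the sum of $\sum_{u\in U_\theta\sm C}W_u$ over the types $\theta$ that arrive in $\nu$. Each arrival contributes at most $D\eta$. By~\eqref{eq:lip}, $F_S(X)-F_S(X')\in[0,\Delta]$ for every $S$.

If $e$ is a single step, then $Z_{\nu,S}=\Pr[S'=S]$ is not random and $\Delta\le D\eta$. So~\eqref{eq:decouple} holds.

Otherwise $s_e\le\delta$. Let $J$ be the number of arrivals in $\nu$ whose scope meets $C$. Then $\E J$, $\E\Delta$ and $\sum_{S\ne\emptyset}Z_{\nu,S}$ are all at most $s_e$. Since different steps are independent,
\[
\E[J(J-1)]\le s_e^2,\qquad \E[J\Delta]\le s_e^2+s_eD\eta.
\]
Now write
\[
F_{S'}(X')-\sum_SZ_{\nu,S}F_S(X')=\sum_{S\ne\emptyset}\bigl(\one[S'=S]-Z_{\nu,S}\bigr)\bigl(F_S(X')-F_\emptyset(X')\bigr).
\]
Replacing $X'$ by $X$ on the right changes the sum by at most $(J+s_e)\Delta$. The expectation of this error is at most $2s_e^2+s_eD\eta$. After the replacement, the second factors are constants in $[-1,1]$. Let $n_S$ be the number of options with core part $S$ that are taken in $\nu$. Then $\E n_S=\E Z_{\nu,S}$. So the expectation of the new sum is at most $\E\sum_{S\ne\emptyset}|\one[S'=S]-n_S|$. The sum inside vanishes if $J\le1$, and otherwise it is at most $J+1\le2J(J-1)$. The total error is therefore at most $4s_e^2+s_eD\eta$, which proves~\eqref{eq:decouple}.

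Finally, $F_S(X')$ is the sum of $V_{e'}(A_{\nu'}\cup X')$ over the $S$-children $\nu'$ of $\nu$, where $e'$ is the epoch of $\nu'$. The numbers $Z_{\nu,S}$ are nonnegative, sum to one, and are known before these children start. Hence~\eqref{eq:epoch} and~\eqref{eq:decouple} give, by induction from the leaves,
\[
V_e(A_\nu\cup X)\le\E\Psi_\nu(Z)+\sum_{e'}(4\delta s_{e'}+D\eta),
\]
where $e'$ ranges over $e$ and the epochs below it. At the root, the last sum is at most $4\delta\Gamma+mD\eta=4\eps+mD\eta$.
\end{proof}

The policy just constructed may coordinate the satellites in any way. The next lemma shows that its vector $Z$ is nevertheless close to one that our candidates produce.

\begin{lemma}\label{lem:hull}
Every deterministic policy on the unfolded instance satisfies
\[
\E\dist(Z,\mc K)\le|\mc N|\rho+(N\Gamma+2d)\xi.
\]
\end{lemma}

\begin{proof}
Fix $\lambda\in\mc N$. Let $g_c(\lambda)$ be the optimum of $\mc I(c,\lambda)$. Let $g_0(\lambda)$ be the largest possible value of $\ip{\lambda}{Z^0}$, which is attained by choosing options of largest $\lambda$-weight. Put $g=g_0+\sum_cg_c$. The recursive guarantee gives
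\begin{equation}\label{eq:rec}
\ip{\lambda}{z^\lambda}\ge g(\lambda)-\sum_c\xi Nb_c\ge g(\lambda)-\xi N\Gamma.
\end{equation}

After $t$ steps, call a step \emph{open} if it has not been processed and it either is the root or has a processed parent. Let $M^c_t$ be the contribution of the processed steps to $\ip{\lambda}{Z^c}$, plus the optimal values in $\mc I(c,\lambda)$ of the subtrees of all open steps, each evaluated at the items of $c$ that are free there. Whatever information the policy uses, its plan for the types of $c$ is feasible in $\mc I(c,\lambda)$. So $M^c$ is a supermartingale by~\eqref{eq:bellman}. It starts at $g_c(\lambda)$, ends at $\ip{\lambda}{Z^c}$, and is bounded in absolute value by $Nb_c$. The plan at step $t$ is determined by $\mc H_{t-1}$, and the free items of $c$ change only if a type of $c$ arrives. Thus Lemma~\ref{lem:var} applies, and
\begin{equation}\label{eq:onedir}
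\E\max\bigl(\ip{\lambda}{Z}-g(\lambda),0\bigr)\le\rho.
\end{equation}

Consider an outcome with $Z\notin\mc K$. Some unit vector $\lambda^*$ satisfies $\ip{\lambda^*}{Z-z}\ge\dist(Z,\mc K)$ for all $z\in\mc K$. Take $\lambda\in\mc N$ within distance $\xi$ of $\lambda^*$. The diameter of $\mc D$ is at most $2d$, so by~\eqref{eq:rec},
\[
\dist(Z,\mc K)\le\ip{\lambda}{Z-z^\lambda}+2d\xi\le\ip{\lambda}{Z}-g(\lambda)+(N\Gamma+2d)\xi.
\]
The lemma follows by summing~\eqref{eq:onedir} over $\lambda\in\mc N$.
\end{proof}

\begin{lemma}\label{lem:fold}
For every $\mu$, the folding of $\pi_\mu$ has value at least $\Psi(z^\mu)-2\eps-3d\rho$.
\end{lemma}

\begin{proof}
Write $z=z^\mu$, and run $\pi_\mu$ on the whole unfolded instance. We first show that
\begin{equation}\label{eq:conc}
\E|Z_i-z_i|\le\rho\qquad\text{for every coordinate }i.
\end{equation}
The variable $Z^c_i$ is bounded in absolute value by $Nb_c$. It depends only on the random bits of $c$ and on which types of $c$ arrive. So the martingales $M^c_t=\E[Z^c_i\mid\mc H_t]$ satisfy the hypothesis of Lemma~\ref{lem:var}. Their initial values are independent, and the sum of these values has variance at most $\sum_cN^2b_c^2\le N^2\eta\Gamma$. Since $Z^0$ is deterministic, \eqref{eq:conc} follows.

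For each node $\nu$, let $S_\nu$ be the first nonempty core part chosen in $\nu$, or $\emptyset$ if there is none. Call the root \emph{visited}, and call the $S_\nu$-children of a visited node $\nu$ visited. Exactly one copy of each epoch is visited, and the choice of this copy depends only on earlier epochs. So the visited copies form a run of the folding on the original instance. Let $I_\nu$ indicate that $\nu$ is visited, and let $P_\nu=\E I_\nu$.

Define $n_S$ and $J$ for a node $\nu$ with epoch $e$ as in the proof of Lemma~\ref{lem:unfold}, and put $n_\emptyset=1-\sum_{S\ne\emptyset}n_S$. Then $\sum_S|\one[S_\nu=S]-n_S|\le J(J-1)$. The right side is independent of $I_\nu$. Its expectation is at most $\delta s_e$, because it vanishes when $e$ is a single step. Also $\E[I_\nu n_S]=\E[I_\nu Z_{\nu,S}]$, since $I_\nu$ is known before $\nu$ starts. Therefore
\[
\sum_S\bigl|\Pr[I_\nu=1,\ S_\nu=S]-P_\nu z_{\nu,S}\bigr|\le\delta s_eP_\nu+\sum_S\E|Z_{\nu,S}-z_{\nu,S}|.
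\]
Let $\mathrm{err}(e)=\sum_\nu|P_\nu-q_\nu(z)|$, where $\nu$ ranges over the copies of $e$. It is zero for the first epoch. If $e'$ directly follows $e$, the last display gives
\[
\mathrm{err}(e')\le\mathrm{err}(e)+\delta s_e+\sum_{\nu\text{ a copy of }e}\ \sum_S\E|Z_{\nu,S}-z_{\nu,S}|.
\]
The term with $S=\emptyset$ is at most the sum of the others. So by~\eqref{eq:conc}, every epoch has $\mathrm{err}(e)\le\delta\Gamma+2d\rho=\eps+2d\rho$.

If no options were skipped, the folding would earn $\sum_\nu\E[I_\nu Z_\nu]\ge\sum_\nu P_\nu z_\nu-d\rho$. Here $|z_\nu|$ is at most the mass of the epoch of $\nu$, and the masses of the epochs sum to at most one. So this amount is at least $\Psi(z)-\eps-3d\rho$. An option is skipped only if a type that meets $C$ arrived at an earlier step of the same epoch. That event has probability at most $\delta\le\eps$ and is independent of the current arrival. Hence skipping costs at most $\eps$.
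\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
Every distribution on $\mc N$ is within $\ell_1$-distance $\xi$ of one that Algorithm~1 tries. So every point of $\mc K$ is within distance $d\xi$ of $z^\mu$ for some such $\mu$. Lemmas~\ref{lem:unfold} and~\ref{lem:hull} give
\[
\opt\le\max_\mu\Psi(z^\mu)+\beta\bigl(|\mc N|\rho+(N\Gamma+3d)\xi\bigr)+4\eps+mD\eta.
\]
By Lemma~\ref{lem:fold}, \eqref{eq:xi} and~\eqref{eq:eta}, the best folding has value at least $\opt-8\eps$. The estimates lose another $\eps$, and Lemma~\ref{lem:core} loses $2\eps$. The total loss is $11\eps$.

It remains to bound the running time. Call a quantity constant if it is bounded in terms of $D,L,\Lambda$ and $\eps$. The recursion has at most $D$ levels. At each level, a satellite is used in a constant number of calls and the instance grows by a constant factor. So there are $O(n)$ calls in total, each on an instance of size $O(n)$ and each with a constant number of candidates. A candidate is run by running the policies below it, which takes polynomial time. Its value is the expectation of $\sum_op_ox_ow_o$, where $x$ denotes its plans, and this sum lies in $[-1,1]$. By Hoeffding's inequality, $O(\log(n/\varphi))$ simulations per candidate make all estimates succeed with probability at least $1-\varphi$.
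\end{proof}

\section{Vertex Arrivals}\label{sec:vertex}

We treat general distributions directly. Each online vertex draws its vector of edge weights from a distribution with finite support, and each possible outcome of each online vertex is a separate type. The \emph{type graph} joins a type to the offline vertices to which it gives positive weight. If each online vertex either appears with fixed weights or fails, the type graph is just the input graph.

Theorem~\ref{thm:depth} does not apply at once, because a type of large degree creates a large clique in the item graph. We first show that few edges of each type are needed.

\begin{theorem}\label{thm:vertex}
Online stochastic matching under vertex arrivals has an efficient approximation scheme on instances whose type graph belongs to a fixed fragile class.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fragile} to the type graph and delete $X$. By Observation~\ref{obs:delete}, this preserves a $1-2\eps$ fraction of the optimum in expectation. We obtain an elimination forest of depth $D$ whose vertices are types and items. Let $K=\lceil(D/\eps)\ln(1/\eps)\rceil$. For each type, keep its edges to ancestors and its $K$ heaviest edges to descendants. Delete its other edges.

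To bound the loss, let each item independently be ordinary with probability $1-\eps$, and otherwise give it a uniform label from $\{1,\dots,D\}$. Simulate a policy that was optimal before the edges were deleted, and suppose it matches a type $\theta$ of level $j$ to an item $u$. If this edge was kept and $u$ is ordinary, we do the same. If the edge was deleted, then $\theta$ has $K$ kept edges to descendants, each at least as heavy. With probability $1-(1-\eps/D)^K\ge1-\eps$, one of these descendants has label $j$, and we match $\theta$ to it. That item is free, because only its ancestor of level $j$ may use it and a type arrives at most once. So a $1-\eps$ fraction of the optimum is preserved.

We now build a forest on the items alone. The \emph{anchor} of an item $u$ is the highest type that is an ancestor of $u$ and has a kept edge to it. If there is no such type, the anchor is $u$ itself. Each vertex is the anchor of at most $K$ items. Replace each vertex of the forest by a path through the items anchored there, and bypass vertices that anchor none. The new forest has depth at most $DK$. All items in the scope of a type $\theta$ are anchored at $\theta$ or at its ancestors, so they form a chain. The instance thus has depth $DK$, and Theorem~\ref{thm:depth} completes the proof.
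\end{proof}

\section{Edge Arrivals}\label{sec:edge}

Under edge arrivals the item graph is the input graph. This remains true with parallel edges, and when each edge draws its weight from its own distribution with finite support. We prove the result for all allocation instances.

\begin{theorem}\label{thm:edge}
Fix a fragile class. There is an efficient approximation scheme for allocation instances whose item graph is a subgraph of a given graph $G$ from this class. In particular, there is one for online stochastic matching under edge arrivals on graphs from the class.
\end{theorem}

\begin{proof}
Take $a=2$ in the definition of fragility. For every clique of $G$, some outcome $X$ spares at least half of it. So cliques, and hence bundles, have at most $\omega=2(g(2)+1)$ vertices. Now apply Lemma~\ref{lem:fragile} with parameter $\eps/\omega$, and delete all options whose bundle meets $X$. Each option is deleted with probability at most $\eps$, and the remaining instance has depth $D$. Observation~\ref{obs:delete} and Theorem~\ref{thm:depth} give expected weight at least $(1-\eps)^2\opt$.
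\end{proof}

Intersection graphs of disks with bounded clique number are fragile when the disks are given, by the shifting argument of~\cite{EJS05} (see~\cite{DL21}). The clique number is bounded whenever each point lies in a bounded number of disks. This gives the following consequence for ride hailing.

\begin{corollary}\label{cor:disks}
Suppose each offline vertex has a service disk in the plane, of any radius, and each point lies in a bounded number of these disks. Suppose each online vertex draws a location, together with weights for the disks containing it, from its own distribution with finite support. Then there is an efficient approximation scheme.
\end{corollary}

\section{Tightness of the Results}\label{sec:tight}

As in~\cite{PPSW21}, our reductions use rare arrivals to test choices that were made earlier.

\begin{theorem}\label{thm:hard}
There is an $\eps_0>0$ such that, in both arrival models, approximating $\opt$ within a factor $1\pm\eps_0$ is NP-hard on bipartite graphs of maximum degree three. If the graphs must also be planar, it is NP-hard within $1\pm1/\mathrm{poly}(n)$. In both cases the weights are polynomially bounded positive integers.
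\end{theorem}

\begin{proof}
Let $H$ be a graph of maximum degree three with $n'$ vertices and $m'$ edges. Its independence number $\alpha$ is at least $n'/4$. Approximating $\alpha$ within some constant factor is NP-hard~\cite{AK00}, and computing it is NP-hard for planar $H$~\cite{GJ77}.

Both of our instances begin with \emph{sure} arrivals, which have probability one. These are followed by $O(n')$ \emph{rare} arrivals, each with probability $q$ and integer weight $1/q$. Each rare arrival will share items with at most two others. Suppose that, after the sure arrivals, $r$ of the rare arrivals could still be served individually. Then the best remaining value is at most $r$, and serving greedily earns at least $(1-2q)r$. So $\opt$ is within $O(qn')$ of the \emph{ideal value}, which is the largest possible sum of the sure weight and $r$.

\emph{Vertex arrivals.} For each vertex $v$ of $H$, create offline vertices $a_v,b_v,c_v$. Add two sure online vertices of weight one, with neighborhoods $\{a_v\}$ and $\{b_v,c_v\}$. Add a rare one with neighborhood $\{a_v,c_v\}$. Give one edge of $H$ at $v$ the \emph{port} $a_v$, and give the others the port $b_v$. For each edge of $H$, add a rare online vertex adjacent to its two ports.

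If a rare vertex cannot be served, undoing one of the sure matches that block it does not lower the ideal objective. So we may assume that all $n'+m'$ rare vertices can be served. Then any $v$ with two sure matches uses $a_v$ and $b_v$, and these $v$ form an independent set. Conversely, given an independent set, use $a_v$ and $b_v$ for its members and $c_v$ for the other vertices. This blocks nothing. The ideal value is therefore $2n'+m'+\alpha$.

\emph{Edge arrivals.} Color the edges of $H$ with colors $1$ and $2$ so that each vertex sees each color at most twice. Such a coloring is obtained from a proper $4$-edge-coloring by merging pairs of colors. A \emph{switch} on two terminals is a new vertex joined to both of them by sure edges of weight two. For each vertex $v$ of $H$ and each $i\in\{1,2\}$, create a switch on new terminals $v_i$ and $\bar v_i$. Add the rare edge $v_1v_2$. For each edge $e=uv$ of $H$ with color $i$, create a switch on new terminals $e_u$ and $e_v$. Add the rare edges $\bar u_ie_u$ and $\bar v_ie_v$. The graph is bipartite: place $v_i$ and $\bar v_i$ on side $i$, the terminals of an edge of color $i$ on the other side, and each switch opposite its terminals.

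A terminal meets at most two rare edges. So we may assume that all $2n'+m'$ switches are matched. A set of rare edges can then be left servable exactly when it does not touch both terminals of any switch. These sets are the independent sets of the graph obtained from $H$ by subdividing each edge twice. That graph has independence number $m'+\alpha$. The ideal value is therefore $4n'+3m'+\alpha$.

Both constructions have maximum degree three, and both are planar if $H$ is. Taking $q$ to be a small constant proves the first claim. Taking $1/q$ to be a large multiple of $n'$ proves the second.
\end{proof}

The expected weight of a polynomial time online algorithm on these instances can be estimated by simulation. So unless $\mathrm{NP}\subseteq\mathrm{BPP}$, graphs of maximum degree three have no approximation scheme, and planar graphs have no fully polynomial one.

\begin{corollary}\label{cor:dichotomy}
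Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $\mc G$ be closed under topological minors. In either arrival model, the instances with graphs in $\mc G$ have a polynomial time approximation scheme if and only if $\mc G$ excludes some minor.
\end{corollary}

\begin{proof}
If $\mc G$ excludes a minor, apply Theorems~\ref{thm:vertex} and~\ref{thm:edge}. Otherwise every graph of maximum degree three is a minor, and hence a topological minor, of a graph in $\mc G$. So $\mc G$ contains all the graphs of Theorem~\ref{thm:hard}.
\end{proof}

Finally, for general distributions the type graph in Theorem~\ref{thm:vertex} cannot be replaced by the graph of all possible edges. Take the vertices of $H$ as offline vertices, and give each a private sure online vertex of weight one. Let a last online vertex draw a uniform edge of $H$ and give weight $m'$ to its two endpoints. The graph of possible edges is a forest. Yet the argument above gives $\opt=m'+\alpha$, which is APX-hard to approximate.

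\section{Proofs of Lemmas~\ref{lem:fragile} and~\ref{lem:var}}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:fragile}]
First delete each vertex with probability at most $\eps/2$, as in the definition of fragility. Turning the bags of the decomposition into cliques gives a chordal graph whose cliques have at most some bounded number $\omega$ of vertices. Fix an integer $a\ge2$. We show by induction on $\omega$ that deleting each vertex of such a graph with probability at most $(\omega-1)/a$ can leave an elimination forest of depth at most $a^{\omega-1}$. Taking $a=\lceil2\omega/\eps\rceil$ then proves the lemma. The case $\omega=1$ is trivial.

Take the breadth-first layers of a connected component. The neighbors in layer $i$ of any connected subgraph of the later layers form a clique. Indeed, two nonadjacent such neighbors would be joined by an induced path through later layers and by another through earlier layers. These paths would form an induced cycle of length at least four.

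Now consider a clique $Q$ in a layer $i\ge1$. Its neighbors in layer $i-1$ form a clique. Their neighborhoods in $Q$ are nested, since there is no induced $4$-cycle. So one of them is adjacent to all of $Q$, and $|Q|\le\omega-1$.

Delete the layers in a random residue class modulo $a$, and apply the induction hypothesis inside each remaining layer. What remains consists of blocks of fewer than $a$ consecutive layers. In each block, start with the forest of the first layer. Each component of the rest of the block is attached to a clique of that layer, which is a chain. Build a forest for the component in the same way, and hang it below the deepest vertex of this chain, or keep it separate if the chain is empty. The resulting depth is at most $a\cdot a^{\omega-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\Delta^c_t=M^c_t-\E[M^c_t\mid\mc H_{t-1}]$. The process $Y_t=Nb_c-M^c_t$ is a submartingale with values in $[0,2Nb_c]$. Hence
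\[
\E[Y_t^2\mid\mc H_{t-1}]\ge Y_{t-1}^2+\E[(\Delta^c_t)^2\mid\mc H_{t-1}],
\]
and summing over $t$ gives $\sum_t\E(\Delta^c_t)^2\le4N^2b_c^2$.

Fix $t$ and condition on $\mc H_{t-1}$. Let $\zeta_c$ be $M^c_t$ minus the value it takes when no type of $c$ arrives. At most one of the variables $\zeta_c$ is nonzero. If the types of $c$ at this step have total probability at most $1/2$, then the Cauchy--Schwarz inequality gives $(\E\zeta_c)^2\le\E\zeta_c^2/2$, and so $\E\zeta_c^2\le2\Var\zeta_c$. This condition fails for at most one satellite $c^*$. Therefore
\[
\Var\Bigl(\sum_c\zeta_c\Bigr)\le2\Var\zeta_{c^*}+2\sum_{c\ne c^*}\E\zeta_c^2\le4\sum_c\Var\zeta_c.
\]
The sums $\sum_c\Delta^c_t$ are martingale differences. So their total $Q'=\sum_t\sum_c\Delta^c_t$ satisfies
\[
\E(Q')^2\le4\sum_c\sum_t\E(\Delta^c_t)^2\le16N^2\sum_cb_c^2\le16N^2\eta\Gamma.
\]
Finally, $Q\le Q'$, with equality for martingales.
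\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABDR12} I.~Abraham, M.~Babaioff, S.~Dughmi, and T.~Roughgarden. Combinatorial auctions with restricted complements. In \emph{EC}, 2012.

\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237, 2000.

\bibitem{AFKS00} N.~Alon, E.~Fischer, M.~Krivelevich, and M.~Szegedy. Efficient testing of large graphs. \emph{Combinatorica}, 20, 2000.

\bibitem{AAIKS26} A.~AmaniHamedani, A.~Aouad, S.~I\c{s}{\i}k, T.~Kesselheim, and A.~Saberi. Bayesian optimal stopping: Invincible prophets and achievable philosophers. arXiv:2611.26829, 2026.

\bibitem{ANSS19} N.~Anari, R.~Niazadeh, A.~Saberi, and A.~Shameli. Nearly optimal pricing algorithms for production constrained and laminar Bayesian selection. In \emph{EC}, 2019.

\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{Journal of the ACM}, 41, 1994.

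\bibitem{BDH20} S.~Behnezhad, M.~Derakhshan, and M.~Hajiaghayi. Stochastic matching with few queries: $(1-\eps)$ approximation. In \emph{STOC}, 2020.

\bibitem{BGK11} A.~Bhalgat, A.~Goel, and S.~Khanna. Improved approximation results for stochastic knapsack problems. In \emph{SODA}, 2011.

\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6, 1956.

\bibitem{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM Journal on Computing}, 25, 1996.

\bibitem{BDM22} M.~Braverman, M.~Derakhshan, and A.~Molina Lovett. Max-weight online stochastic matching: Improved approximations against the online benchmark. In \emph{EC}, 2022. arXiv:2206.01270.

\bibitem{BDPSW25} M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. In \emph{SODA}, 2025. arXiv:2407.15285.

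\bibitem{DP24} I.~DeHaan and K.~Pashkovich. Matroid Bayesian online selection. arXiv:2406.00224, 2024.

\bibitem{DHK05} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: Decomposition, approximation, and coloring. In \emph{FOCS}, 2005.

\bibitem{DeVos04} M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. \emph{Journal of Combinatorial Theory, Series B}, 91, 2004.

\bibitem{DGRTT23} P.~D\"utting, E.~Gergatsouli, R.~Rezvan, Y.~Teng, and A.~Tsigonias-Dimitriadis. Prophet secretary against the online optimal. In \emph{EC}, 2023.

\bibitem{Dv16} Z.~Dvo\v{r}\'ak. Sublinear separators, fragility and subexponential expansion. \emph{European Journal of Combinatorics}, 52, 2016.

\bibitem{DL21} Z.~Dvo\v{r}\'ak and A.~Lahiri. Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs. In \emph{ESA}, 2021. arXiv:2105.01780.

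\bibitem{DS20} Z.~Dvo\v{r}\'ak and J.-S. Sereni. On fractional fragility rates of graph classes. \emph{Electronic Journal of Combinatorics}, 27, 2020. arXiv:1907.12634.

\bibitem{EJS05} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM Journal on Computing}, 34, 2005.

\bibitem{FLX18} H.~Fu, J.~Li, and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018.

\bibitem{GJ77} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM Journal on Applied Mathematics}, 32, 1977.

\bibitem{GGL12} N.~Gast, B.~Gaujal, and J.-Y. Le Boudec. Mean field for Markov decision processes: From discrete to continuous optimization. \emph{IEEE Transactions on Automatic Control}, 57, 2012.

\bibitem{KS78} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, 1978.

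\bibitem{NSW25} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. In \emph{SODA}, 2025.

\bibitem{PPSW21} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In \emph{EC}, 2021. arXiv:2102.10261.

\bibitem{SW21} A.~Saberi and D.~Wajc. The greedy algorithm is not optimal for on-line edge coloring. In \emph{ICALP}, 2021.

\bibitem{Sol18} S.~Solomon. Local algorithms for bounded degree sparsifiers in sparse graphs. In \emph{ITCS}, 2018.

\bibitem{STW26} E.~Sun, Z.~G. Tang, and Y.~Wang. Combinatorial philosopher inequalities. arXiv:2510.10039, 2025.

\bibitem{TY26} Y.~Teng and Z.~Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.

\bibitem{Whi88} P.~Whittle. Restless bandits: Activity allocation in a changing world. \emph{Journal of Applied Probability}, 25A, 1988.

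\end{thebibliography}

\end{document}
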